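\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sy}{\operatorname{Sym}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}

\title{Sharp perturbation invariants for unitary representations\\ of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Voiculescu, the obstruction to diagonalizing $d$ commuting Hermitian
operators modulo the Lorentz ideal $\mathcal C_d^-$ is measured by the integral of the
multiplicity of their absolutely continuous spectrum. We prove the corresponding formula
for all unitary representations of all groups of polynomial growth. The exponent $d$
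becomes the degree of growth, and the integral becomes the von Neumann dimension of the
regular part of the representation. We also show that for every other finitely generated
infinite group, no normed ideal detects exactly the regular part. The upper estimates come
from an operator monotone averaging, and the lower ones from random paths on the Cayley graph.
\end{abstract}

\tableofcontents

\section{Introduction}

The theorems of Weyl--von Neumann--Kuroda and Kato--Rosenblum single out the trace class
in the perturbation theory of a Hermitian operator. Modulo any larger normed ideal the
operator can be diagonalized, while modulo the trace class the obstruction is its absolutely
continuous spectrum. Voiculescu \cite{V79,V81} extended this picture to commuting tuples by
means of a numerical invariant. Given a symmetric norm $\Phi$ and bounded operators
$\mathbf T=(T_1,\ldots,T_m)$ on a separable Hilbert space, their {\em quasicentral modulus} is
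$$k_\Phi(\mathbf T):=\inf\ \liminf_{n\to\infty}\ \max_i\ \Phi\big([A_n,T_i]\big),$$
where the infimum runs over the sequences of finite-rank operators $0\le A_n\le I$ that
converge strongly to $I$. One writes $k_d^-$ when $\Phi$ is the norm
$|X|_d^-:=\sum_{j\ge1}\mu_j(X)\,j^{-1+1/d}$ of the Lorentz ideal $\mathcal C_d^-$. Here
$\mu_1(X)\ge\mu_2(X)\ge\ldots$ are the singular values of $X$. For $d$ commuting Hermitian
operators, Voiculescu's formula reads
\begin{equation}\label{classical}
k_d^-(\mathbf T)^d=\gamma_d\int_{\mathbb R^d}m(x)\,dx,\qquad 0<\gamma_d<\infty,
\end{equation}
where $m$ is the multiplicity function of the absolutely continuous part of $\mathbf T$.

Every tuple, commuting or not, has a largest reducing subspace on which $k_\Phi$ vanishes
\cite{V90}. This gives an abstract notion of singular and absolutely continuous parts, and
the general perturbation theorems become effective once these parts are identified
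(see \cite[\S\S6--7]{Vsurvey}). We study this identification problem for the tuples that
come from unitary representations of groups.

Throughout, $G$ is an infinite group with a finite symmetric generating set $S$. We write
$|g|$ for the word length, $B(n)$ for the closed ball of radius $n$, and $V(n)$ for its
cardinality. Representations are unitary and act on separable spaces, $\lambda$ is the left
regular one, and $k_\Phi(\pi)$ is the modulus of the tuple $(\pi(s))_{s\in S}$. The closest
earlier result that we know is due to Bernier \cite{Bernier}, who proved that
$0<k_4^-(\lambda)<\infty$ for the discrete Heisenberg group. In general, $k_\Phi(\lambda)$
is a capacity of the Cayley graph \cite{Vcap}, but this description is specific to
representations that permute a basis.

Call $\pi$ {\em singular} if there is no nonzero intertwining operator between $\pi$ and
$\lambda$. Each representation splits uniquely as $\pi=\pi_\reg\oplus\pi_\sing$, where
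$\pi_\sing$ is singular and $\pi_\reg$ is a direct sum of subrepresentations of $\lambda$.
The latter summand has a von Neumann dimension $\dim_G\pi_\reg\in[0,\infty]$ (see
\S\ref{general}). For $G=\mathbb Z^d$, this is the Lebesgue decomposition of the spectral
measure on the torus, and the dimension is the integral of the multiplicity. Our main result
is the following.

\medskip

\noindent{\bf Theorem A.} {\em Let $G$ have polynomial growth of degree $d\ge1$. There is a
constant $0<\gamma<\infty$, depending only on $(G,S)$, such that every representation $\pi$
of $G$ satisfies
$$k_d^-(\pi)^d=\gamma\,\dim_G\pi_\reg .$$
In particular, $k_d^-(\pi)=0$ if and only if $\pi$ is singular.}

\medskip

Thus the abstract singular subspace for $\mathcal C_d^-$ is that of $\pi_\sing$. Moreover,
$(k_d^-)^d$ is additive under direct sums of representations of $G$, a property about which
Voiculescu asks for general tuples in \cite[Remark 6.1]{Vfractal}.

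The classical proof of (\ref{classical}) cuts the joint spectrum into small cubes. Nothing of
the kind is available here, since $G$ is not of type I unless it is virtually Abelian. We
instead average a finite-rank projection over the group with a slowly varying weight, and
apply an operator monotone function to the result. This gives almost invariant operators in
any representation. The main point is that their trace is negligible with respect to the
volume of the relevant ball when the representation is singular.

Our second result shows that Theorem A has no analogue for other groups. For a finite-rank
operator $X$, put
$$|X|_G:=\sum_{n\ge0}\mu_{V(n)}(X).$$
This is comparable to $|X|_d^-$ for polynomial growth of degree $d$, and to the Macaev norm
(studied for groups in \cite{V90,Vsupra}) for exponential growth.

\medskip

\noindent{\bf Theorem B.} {\em For every finitely generated infinite group $G$ and every
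symmetric norm $\Phi$, the following are equivalent:

\smallskip

{\em (i)} $k_\Phi(\lambda)>0$;

{\em (ii)} $k_\Phi(\pi)>0$ for some representation $\pi$;

{\em (iii)} there is a constant $C$ such that $|X|_G\le C\,\Phi(X)$ for all finite-rank $X$.

\smallskip

\noindent If $G$ is not virtually nilpotent, then it has a singular representation $\pi$ such
that $k_\Phi(\pi)>0$ for all the norms satisfying these conditions.}

\medskip

Taken together, the two theorems characterize a class of groups by perturbation theory:
{\em there is a symmetric norm whose modulus vanishes exactly on the singular representations
of $G$ if and only if $G$ is virtually nilpotent.}

In the last section we deduce a theorem of Weyl--von Neumann type, in which sums of
representations of finite quotients play the role of diagonal tuples. Its final assertion
corresponds to the theorem of Bercovici and Voiculescu \cite{BV} on commuting operators.

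\medskip

\noindent{\bf Theorem C.} {\em Let $G$ have polynomial growth of degree $d\ge1$, and let $\pi$
be a representation that is faithful on $C^*(G)$. The following are equivalent:

\smallskip

{\em (i)} $\pi$ is singular;

{\em (ii)} for each $\varepsilon>0$ there is a representation $\pi'$ on the same space, which is a
direct sum of finite-dimensional representations with finite images, such that
$|\pi(s)-\pi'(s)|_d^-<\varepsilon$ for all $s\in S$;

{\em (iii)} modulo $\mathcal C_d^-$, the operators $\pi(s)$ are simultaneously block diagonal with
finite-dimensional blocks.

\smallskip

\noindent If $\Phi$ is a symmetric norm no multiple of which dominates $|\cdot|_d^-$, then
{\em (ii)} holds with $\Phi$ in place of $|\cdot|_d^-$, whether $\pi$ is singular or not.}

\medskip

For $d\ge2$, the last assertion applies to the Schatten $d$-norm. We do not know whether
(i) implies (iii) without the faithfulness assumption, and we do not compute the constant
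$\gamma$ of Theorem A.

\section{The formula for groups of polynomial growth}

\subsection{A reminder on symmetric norms and growth}\label{reminder}

By a symmetric norm we mean a unitarily invariant norm on finite-rank operators, regarded as
a function of the singular values (see \cite{Simon}). It is dominated by a multiple of the
trace norm $\|\cdot\|_1$, hence extends to the trace class. For $t>0$, put
\begin{equation}\label{K}
\sigma_t(X):=\int_0^t\mu_{\lceil u\rceil}(X)\,du
=\inf\big\{\|Y\|_1+t\|Z\|:\ X=Y+Z\big\}.
\end{equation}
By Ky Fan's principle, $\Phi(X)\le\Phi(X')$ whenever $\sigma_n(X)\le\sigma_n(X')$ for all
integers $n\geq 1$. We identify functions on $G$ with multiplication operators on $\ell^2(G)$.
If $X$ is a function, then $Y,Z$ in (\ref{K}) may be taken to be functions.

We will twice use the following observation. If $X$ and $D$ are Hermitian and of trace class,
then
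\begin{equation}\label{order}
-D\le X\le D\quad\Longrightarrow\quad\sigma_n(X)\le\sigma_n(D)\ \mbox{ for all }n.
\end{equation}
Indeed, orthonormal eigenvectors $\zeta_1,\ldots,\zeta_n$ of $X$ satisfy
$\sum|\langle X\zeta_j,\zeta_j\rangle|\le\sum\langle D\zeta_j,\zeta_j\rangle\le\sigma_n(D)$.

Given a representation $\pi$, we write
$$\partial_sA:=\pi(s)A\pi(s)^*-A.$$
This operator has the same singular values as $[A,\pi(s)]$. For a function,
$\partial_sf(g)=f(s^{-1}g)-f(g)$. Spectral truncation shows that the definition of $k_\Phi$
is unchanged if the $A_n$ are only required to be of trace class. We need three further
properties, all due to Voiculescu.

\smallskip

\noindent (K1) $\max\{k_\Phi(\pi_1),k_\Phi(\pi_2)\}\le k_\Phi(\pi_1\oplus\pi_2)\le
k_\Phi(\pi_1)+k_\Phi(\pi_2)$; see \cite[Proposition 2.1]{Vfractal}.

\smallskip

\noindent (K2) If $k_\Phi(\pi)$ is finite, then it is attained by a sequence $A_n$ for which
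$\|\partial_sA_n\|\to0$ for all $s\in S$; see \cite[Lemma 3.2]{Vfractal}.

\smallskip

\noindent (K3) Two tuples that agree modulo $\mathcal C_d^-$ have the same modulus $k_d^-$; see
\cite[\S5]{Vsurvey}.

\smallskip

It is convenient to use a version of the Lorentz norm that scales exactly. Letting
$\nu_X(u):=\#\{j:\mu_j(X)>u\}$, define the symmetric norm
\begin{equation}\label{Psi}
\Psi(X):=\int_0^\infty\mu_{\lceil t\rceil}(X)\,t^{\frac1d-1}\,dt
=d\int_0^{\|X\|}\nu_X(u)^{\frac1d}\,du .
\end{equation}
Comparing the first integral with a sum gives $|X|_d^-\le\Psi(X)\le|X|_d^-+d\|X\|$. By (K2),
\begin{equation}\label{same}
k_\Psi(\pi)=k_d^-(\pi).
\end{equation}
H\"older's inequality in the second integral gives
\begin{equation}\label{holder}
\Psi(X)\le d\,\|X\|^{1-\frac1d}\,\|X\|_1^{\frac1d}.
\end{equation}
For $d=1$ the norm $\Psi$ is the trace norm. For $d>1$ and $X$ of trace class, an integration
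by parts gives
\begin{equation}\label{parts}
\Psi(X)=\Big(1-\frac1d\Big)\int_0^\infty\sigma_t(X)\,t^{\frac1d-2}\,dt .
\end{equation}

Concerning growth, recall that $G$ has polynomial growth if and only if it is virtually
nilpotent \cite{Gromov}. In this case $C^{-1}n^d\le V(n)\le Cn^d$ for all $n\ge1$, with an
integer $d\ge1$ \cite{Bass,Guivarch}. Since
$|X|_G=\int_0^\infty\#\{n\ge0:V(n)\le\nu_X(u)\}\,du$, formula (\ref{Psi}) then shows that
\begin{equation}\label{comparable}
|\cdot|_G,\quad\Psi\quad\mbox{and}\quad|\cdot|_d^-\quad
\mbox{agree up to multiplicative constants.}
\end{equation}
For the remaining groups we use the strengthening of Gromov's theorem due to Breuillard,
Green and Tao \cite[\S11]{BGT}:
\begin{equation}\label{bgt}
\mbox{if $G$ is not virtually nilpotent, then }\ V(2n)/V(n)\longrightarrow\infty .
\end{equation}
From now on, $C$ denotes a constant that depends only on $(G,S)$ and may change from line
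to line.

\subsection{From control of traces to the vanishing of the modulus}\label{averaging}

Until the end of \S\ref{general}, unless otherwise stated, $G$ has polynomial growth of degree
$d$. Fix a representation $\pi$, a finite-rank projection $P$ and a number $\eta>0$. For each
integer $n\ge1$, put
\begin{equation}\label{defA}
w_n(g):=e^{-|g|/n},\qquad T_n:=\sum_{g\in G}w_n(g)\,\pi(g)P\pi(g)^*,\qquad
A_n:=T_n(T_n+\eta)^{-1}.
\end{equation}
Weights of this kind are a familiar way to produce quasi-invariant measures; compare
\cite{DKN}. Splitting $G$ into annuli of width $n$, we get
\begin{equation}\label{mass}
\sum_{g}w_n(g)\le\sum_gw_n(g)^{1/2}\le\sum_{j\ge1}V(jn)\,e^{-(j-1)/2}\le Cn^d.
\end{equation}
Hence $T_n$ and $A_n$ are of trace class.

\begin{prop}\label{monotone}
We have $(1+\eta)^{-1}P\le A_n\le I$ and, for all $s\in S$,
$$\Psi(\partial_sA_n)\le 2d\,\Big(\frac{\Tr A_n}{n^d}\Big)^{1/d}.$$
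\end{prop}

\begin{proof}
The map $F(X):=X(X+\eta)^{-1}=I-\eta(X+\eta)^{-1}$ preserves the order of positive operators,
because inversion reverses it. As $T_n\ge P$, we obtain $I\ge A_n\ge F(P)=(1+\eta)^{-1}P$.

The ratio $w_n(s^{-1}g)/w_n(g)$ lies between $e^{-1/n}$ and $e^{1/n}$. Therefore,
$$e^{-1/n}\,T_n\le\pi(s)T_n\pi(s)^*\le e^{1/n}\,T_n .$$
For real $x\ge0$, we have $F(cx)\le cF(x)$ if $c\ge1$, and $F(cx)\ge cF(x)$ if $0<c\le1$.
Applying $F$ to the preceding inequalities thus gives
$$e^{-1/n}A_n\le\pi(s)A_n\pi(s)^*\le e^{1/n}A_n .$$
It follows that $-\frac2nA_n\le\partial_sA_n\le\frac2nA_n$. By (\ref{order}),
$$\|\partial_sA_n\|\le\frac2n,\qquad\|\partial_sA_n\|_1\le\frac2n\Tr A_n,$$
and (\ref{holder}) concludes the proof.
\end{proof}

By (\ref{mass}), the trace of $A_n$ is always $O(n^d)$. To make the modulus vanish, it is enough
to improve this to $o(n^d)$.

\subsection{Proof of Theorem A: the singular case}\label{singular}

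\begin{prop}\label{trace}
If $\pi$ is singular, then $\Tr A_n=o(n^d)$ for every choice of $P$ and $\eta$.
\end{prop}

\begin{proof}
Let $\xi_1,\ldots,\xi_m$ be an orthonormal basis of the range of $P$, and fix $\varepsilon>0$.
Since $\pi$ is singular, every operator commuting with $\pi\oplus\lambda$ is block diagonal.
The projection $I\oplus0$ therefore belongs to the bicommutant of $(\pi\oplus\lambda)(G)$, which
is the strong closure of the image of the group algebra $\mathbb CG$. Testing on the vectors
$\xi_i\oplus0$ and $0\oplus\delta_1$, we find $a\in\mathbb CG$ such that
\begin{equation}\label{cheap}
\|a\|_2<\varepsilon\qquad\mbox{and}\qquad\|\pi(a)\xi_i-\xi_i\|<\varepsilon\quad(1\le i\le m).
\end{equation}
Let $r$ be such that $a$ is supported in $B(r)$. Notice that $a$ and $r$ do not depend on $n$.

Define a Hilbert--Schmidt operator $W$ on $\ell^2(G\times\{1,\ldots,m\})$, with values in the
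space of $\pi$, by
$$W\delta_{g,i}:=w_n(g)^{1/2}\,\pi(g)\xi_i .$$
Then $T_n=WW^*$. Letting $R:=(T_n+\eta)^{-1/2}$, we have $A_n=(RW)(RW)^*$. Hence
$$\|RW\|\le1,\qquad\Tr A_n=\sum_{g,i}\|RW\delta_{g,i}\|^2 .$$
We bound $\|RW\delta_{g,i}\|$ in two ways. Since $\|R\|\le\eta^{-1/2}$,
\begin{equation}\label{first}
\|RW\delta_{g,i}\|\le\eta^{-1/2}\,w_n(g)^{1/2}.
\end{equation}
Next, consider the vector
$$z:=\sum_{h\in B(r)}a(h)\Big(\frac{w_n(g)}{w_n(gh)}\Big)^{1/2}\delta_{gh,i}.$$
It satisfies $Wz=w_n(g)^{1/2}\pi(g)\pi(a)\xi_i$. By (\ref{cheap}), we have
$\|z\|\le e^{r/2n}\varepsilon$ and $\|W\delta_{g,i}-Wz\|\le\varepsilon$. Consequently,
\begin{equation}\label{second}
\|RW\delta_{g,i}\|\le\|RWz\|+\|R\|\,\varepsilon\le\big(e^{r/2n}+\eta^{-1/2}\big)\,\varepsilon .
\end{equation}
Multiply (\ref{first}) by (\ref{second}) and sum over $g$ and $i$. Using (\ref{mass}), we obtain
$$\limsup_{n\to\infty}\frac{\Tr A_n}{n^d}\le C\,m\,\eta^{-1/2}\big(1+\eta^{-1/2}\big)\,\varepsilon .$$
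Since $\varepsilon$ was arbitrary, the proposition follows.
\end{proof}

Now let $\pi$ be singular, and let $P_j$ be finite-rank projections increasing to $I$. Apply
Propositions \ref{monotone} and \ref{trace} with $P=P_j$, $\eta=1/j$ and $n$ large. This yields
trace class operators $A^{(j)}$ such that
$$(1+1/j)^{-1}P_j\le A^{(j)}\le I,\qquad\max_{s\in S}\Psi\big(\partial_sA^{(j)}\big)\le1/j .$$
The first inequalities force $A^{(j)}\to I$ strongly. Hence $k_d^-(\pi)=0$.

\subsection{Proof of Theorem A: the general case}\label{general}

By (K1) and the singular case, $k_d^-(\pi)=k_d^-(\pi_\reg)$. We may thus assume that $\pi$ is
the restriction of $\lambda\otimes I$ to the range of an invariant projection $E$ on
$\ell^2(G)\otimes\ell^2(\mathbb N)$. Let $E_g$ be the projection onto
$\delta_g\otimes\ell^2(\mathbb N)$, and let $Q_g:=EE_gE$, viewed as an operator on the range
of $E$. By definition, the von Neumann dimension of $\pi$ is $\theta:=\Tr Q_1$. The positive
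operators $Q_g$ satisfy
$$\pi(h)Q_g\pi(h)^*=Q_{hg},\qquad\sum_gQ_g=I,\qquad\Tr Q_g=\theta .$$

We compare the modulus of $\pi$ with the number
$$\kappa:=\inf\ \liminf_{n\to\infty}\ \max_{s\in S}\Psi(\partial_sf_n),$$
where the infimum runs over the sequences $f_n\in\ell^1(G)$ such that $0\le f_n\le1$ and
$f_n\to1$ pointwise. For $\pi=\lambda$, the next statement is Voiculescu's description of the
modulus as a capacity \cite[\S5]{Vcap}. The maps used in the proof are of the kind introduced
by Berezin \cite{Berezin}.

\begin{prop}\label{regular}
If $0<\theta<\infty$, then $k_d^-(\pi)=\theta^{1/d}\kappa$.
\end{prop}

\begin{proof}
For a bounded function $f$ and a bounded operator $A$, put
$$\Op f:=\sum_gf(g)\,Q_g=E(f\otimes I)E,\qquad(\Sy A)(g):=\theta^{-1}\Tr(AQ_g).$$
Both maps are linear, positive and unital, and they commute with each $\partial_s$. Moreover,
$$\|\Op f\|\le\|f\|_\infty,\qquad\|\Op f\|_1\le\theta\|f\|_1,\qquad
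\|\Sy A\|_\infty\le\|A\|,\qquad\|\Sy A\|_1\le\theta^{-1}\|A\|_1 .$$
The first three bounds are immediate. The fourth follows from the first, because
$\theta\sum_gf(g)(\Sy A)(g)=\Tr(A\Op f)$ for $A$ of trace class. By (\ref{K}),
$$\sigma_t(\Op f)\le\theta\,\sigma_{t/\theta}(f),\qquad
\sigma_t(\Sy A)\le\theta^{-1}\sigma_{\theta t}(A).$$
A change of variable in (\ref{parts}) now gives, for summable $f$ and trace class $A$,
\begin{equation}\label{scaling}
\Psi(\Op f)\le\theta^{1/d}\,\Psi(f),\qquad\Psi(\Sy A)\le\theta^{-1/d}\,\Psi(A).
\end{equation}
For $d=1$, these are just the trace norm bounds above.

If $f_n$ is a sequence allowed in the definition of $\kappa$, then the $\Op f_n$ are positive
trace class contractions converging strongly to $I$. Hence $k_\Psi(\pi)\le\theta^{1/d}\kappa$.
Conversely, if $A_n$ is a sequence of such contractions, then $\Sy A_n$ is allowed in the
definition of $\kappa$. Hence $\kappa\le\theta^{-1/d}k_\Psi(\pi)$. We conclude by (\ref{same}).
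\end{proof}

In particular, $\kappa=k_d^-(\lambda)$. This number is finite. Indeed, for
$f_n(g):=\max\{1-|g|/n,0\}$, the function $\partial_sf_n$ is bounded by $1/n$ and supported
in $B(n)$, so that $\Psi(\partial_sf_n)\le d\,V(n)^{1/d}/n\le C$.

Its positivity comes from the next lemma, which we state for arbitrary growth because it is
also needed for Theorem B. Given a unit vector $\xi$ in the space of a representation $\pi$,
let $M_\xi(r)$ be the least constant such that
$$\|\pi(a)\xi\|^2\le M_\xi(r)\,\|a\|_2^2\qquad\mbox{for all $a\in\mathbb CG$ supported in }B(r).$$
Equivalently, $M_\xi(r)$ is the norm of the Gram matrix of the vectors $\pi(g)\xi$, $g\in B(r)$.
Put $v_k:=V(2^k)$ for $k\ge0$, and $v_{-1}:=1$.

\begin{lem}\label{paths}
Let $G$ be any finitely generated infinite group. The inequality
$$|\langle A\xi,\xi\rangle|\le C\sum_{s\in S}|\partial_sA|_G$$
holds for all finite-rank operators $A$ in each of the following situations:

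\smallskip

{\em (a)} $\pi=\lambda$ and $\xi=\delta_1$;

{\em (b)} the growth of $G$ is not linear, and $M_\xi(2^{k+2})\le2v_k/v_{k-1}$ for all $k\ge0$.
\end{lem}

We postpone the proof to \S\ref{section-paths} and finish that of Theorem A. If $A_n\to I$
strongly on $\ell^2(G)$, then $\langle A_n\delta_1,\delta_1\rangle\to1$. By Lemma
\ref{paths}\,(a) and (\ref{comparable}), this implies $\kappa>0$. Set $\gamma:=\kappa^d$.
The formula of Theorem A holds for $\theta=0$ by \S\ref{singular}, and for $0<\theta<\infty$
by Proposition \ref{regular}. If $\theta=\infty$, then $\pi$ has subrepresentations of
arbitrarily large finite dimension, since it is a direct sum of subrepresentations of
$\lambda$. In this case (K1) gives $k_d^-(\pi)=\infty$, as required. \hfill$\square$

\subsection{An independent lemma on random paths}\label{section-paths}

We prove Lemma \ref{paths} by following the function
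$$f_A(g):=\langle A\pi(g)\xi,\pi(g)\xi\rangle$$
along a random path from the identity to infinity. The path is a concatenation of pieces of
geometrically increasing lengths, a technique used in \cite{KN,CJN} on orbit graphs of Abelian
and nilpotent groups. Each piece is spread out by a random translation, as in the proof of the
isoperimetric inequality of \cite{CSC}. Note that
\begin{equation}\label{increment}
f_A(s^{-1}g)-f_A(g)=f_{\partial_sA}(g).
\end{equation}

Suppose first that the growth is linear and that we are in situation (a). Then $f_X$ is the
diagonal of the matrix of $X$, so $\|f_X\|_1\le\|X\|_1$. Summing (\ref{increment}) along one
infinite simple path from the identity gives $|f_A(1)|\le\sum_s\|\partial_sA\|_1$. This is the
desired inequality, by (\ref{comparable}) with $d=1$.

For all other groups, (a) is a particular case of (b), because $M_{\delta_1}\equiv1$. We thus
assume (b).

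\medskip

\noindent{\bf Step 1.} Let $k\ge0$, and let $y$ be a random element of $B(2^{k+2})$ that takes
each value with probability at most $1/v_k$. We claim that for every finite-rank $X$,
\begin{equation}\label{expect}
\mathbb E\,|f_X(y)|\le\frac{2\,\sigma_{v_{k-1}}(X)}{v_{k-1}}.
\end{equation}
Passing to adjoints in the definition of $M_\xi(r)$ gives
$\sum_{g\in B(r)}|\langle\zeta,\pi(g)\xi\rangle|^2\le M_\xi(r)\|\zeta\|^2$ for all $\zeta$.
By the Cauchy--Schwarz inequality,
$$\sum_{g\in B(r)}|f_Y(g)|\le M_\xi(r)\,\|Y\|_1$$
for $Y$ of rank one, hence for all $Y$ of trace class. If $X=Y+Z$, we get
$$\mathbb E\,|f_X(y)|\le\frac{M_\xi(2^{k+2})}{v_k}\|Y\|_1+\|Z\|
\le\frac2{v_{k-1}}\big(\|Y\|_1+v_{k-1}\|Z\|\big).$$
The claim follows from (\ref{K}).

\medskip

\noindent{\bf Step 2.} Let $u_0,u_1,\ldots$ be independent, with $u_k$ uniformly distributed
in $B(2^k)$, and put $x_k:=u_k\cdots u_0$. Then $|x_k|<2^{k+1}$. Conditioning on
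$u_0,\ldots,u_{k-1}$ shows that $x_k$ takes each value with probability at most $1/v_k$.

Fix a shortest word for each element of $G$. Reading that of $u_{k+1}$ from right to left, we
join $x_k$ to $x_{k+1}$ by at most $2^{k+1}$ left multiplications by generators. Conditionally
on $u_{k+1}$, each vertex of this path has the form $hx_k$ for a fixed $h\in B(2^{k+1})$, so
Step 1 applies to it. By (\ref{increment}) and (\ref{expect}),
$$\mathbb E\,|f_A(x_{k+1})-f_A(x_k)|\le
2^{k+2}\sum_{s\in S}\frac{\sigma_{v_{k-1}}(\partial_sA)}{v_{k-1}}.$$
We also have $|f_A(x_0)-f_A(1)|\le\max_s\|\partial_sA\|$. Finally, (\ref{expect}) gives
$\mathbb E|f_A(x_k)|\le2\|A\|_1/v_{k-1}$, which tends to zero. Adding up the increments,
\begin{equation}\label{telescope}
|\langle A\xi,\xi\rangle|\le C\sum_{s\in S}\Big(\|\partial_sA\|
+\sum_{k\ge0}\frac{2^k}{v_k}\,\sigma_{v_k}(\partial_sA)\Big).
\end{equation}

\medskip

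\noindent{\bf Step 3.} It remains to bound the expression in parentheses. For all $j\ge0$,
\begin{equation}\label{tail}
\sum_{k\ge j}\frac{2^k}{v_k}\le C\,\frac{2^j}{v_j}.
\end{equation}
Indeed, if $G$ is virtually nilpotent, then $v_k$ is comparable to $2^{kd}$ with $d\ge2$.
Otherwise, (\ref{bgt}) gives $v_{k+1}\ge4v_k$ for all large $k$.

Since singular values decrease, $\sigma_{v_k}(X)\le\sum_{j=0}^kv_j\,\mu_{v_{j-1}}(X)$.
Exchanging the sums and using (\ref{tail}), we obtain
$$\sum_{k\ge0}\frac{2^k}{v_k}\,\sigma_{v_k}(X)\le C\sum_{j\ge0}2^j\mu_{v_{j-1}}(X)\le4C\,|X|_G .$$
For the last inequality, the terms $j=0,1$ are $\mu_{V(0)}(X)$ and $2\mu_{V(1)}(X)$, and the
term $j\ge2$ is at most $4\sum_{2^{j-2}<n\le2^{j-1}}\mu_{V(n)}(X)$. As $\|X\|\le|X|_G$, the
lemma follows from (\ref{telescope}). \hfill$\square$

\section{Construction of singular obstructions beyond polynomial growth}

\subsection{The critical norm of a group}

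In this section, $G$ is any finitely generated infinite group. We start with the equivalences
in Theorem B. That (i) implies (ii) is trivial, and (iii) implies (i) by Lemma
\ref{paths}\,(a). We assume that (iii) fails, and show that $k_\Phi(\pi)=0$ for every $\pi$.
For this we use the filtration of the Hilbert space by word length, as in \cite{V90}.

Let $P$ be a projection of finite rank $m$, and let $\varepsilon>0$. By assumption, there is a
finite-rank operator $X$ with $|X|_G=1$ and $\Phi(X)<\varepsilon$. The numbers
$c_n:=\mu_{V(n)}(X)$ are nonincreasing, vanish for large $n$, and have sum 1. Let $P_n$ be the
projection onto the sum of the ranges of $\pi(g)P$ for $g\in B(n)$, and put $P_{-1}:=0$. Then
$$\operatorname{rank}P_n\le mV(n),\qquad P_{n-1}\le\pi(s)P_n\pi(s)^*\le P_{n+1}.$$
The finite-rank operator $A:=\sum_{n\ge0}c_nP_n$ satisfies $P\le A\le I$ and
$$-\sum_{n\ge0}c_n(P_n-P_{n-1})\le\partial_sA\le\sum_{n\ge0}c_n(P_{n+1}-P_n).$$
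As $c_n$ is nonincreasing, this gives $-D\le\partial_sA\le D$, where
$$D:=c_0P_0+\sum_{n\ge0}c_n(P_{n+1}-P_n).$$

Given $0\le u<c_0$, let $n$ be the largest index for which $c_n>u$. Then $\nu_X(u)\ge V(n)$,
whereas
$$\nu_D(u)=\operatorname{rank}P_{n+1}\le mV(n+1)\le mV(1)V(n).$$
For $u\ge c_0$ we have $\nu_D(u)=0$. The singular values of $D$ are therefore bounded by those
of the direct sum of $mV(1)$ copies of $X$. By (\ref{order}) and Ky Fan's principle,
$$\Phi(\partial_sA)\le\Phi(D)\le mV(1)\,\varepsilon .$$
Since $\varepsilon$ is chosen after $P$, letting $P$ increase to $I$ shows that $k_\Phi(\pi)=0$.

\subsection{Singular representations with almost orthogonal orbits}

The last assertion of Theorem B rests on the fact that singularity imposes no definite rate of
growth on $M_\xi$. The following construction is a version of the classical Riesz products.

Let $L(G)$ be the von Neumann algebra generated by $\lambda(G)$, with its trace
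$\tau(x):=\langle x\delta_1,\delta_1\rangle$ and the norm $\|x\|_2:=\tau(x^*x)^{1/2}$. This
algebra has no minimal projection. Indeed, in a finite von Neumann algebra such a projection
lies in a direct summand which is a matrix algebra. This would give a nonzero
finite-dimensional subrepresentation of $\lambda$, which is impossible for an infinite group.

\begin{prop}\label{riesz}
Let $\psi:\mathbb N\to\,]1,\infty[$ tend to infinity. There is a singular representation of $G$
with a unit vector $\xi$ such that $M_\xi(r)\le\psi(r)$ for all $r$.
\end{prop}

\begin{proof}
For a positive definite function $\varphi$, extended linearly to $\mathbb CG$, let
$M(\varphi,r)$ be the supremum of $\varphi(a^*a)$ over those $a$ supported in $B(r)$ with
$\|a\|_2=1$. This is a continuous function of finitely many values of $\varphi$.

We construct projections $p_j\in L(G)$ of trace $2^{-j}$ and elements $a_j\in\mathbb CG$, for
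$j\ge0$, such that the positive definite functions $\varphi_j(g):=2^j\tau(p_j\lambda(g))$ satisfy:

\smallskip

\noindent (1) $M(\varphi_j,r)<\psi(r)$ for all $r$;

\smallskip

\noindent (2) $\|a_i\|_2\le2^{1-i/2}$ and $\varphi_j\big((1-a_i)^*(1-a_i)\big)<2^{-i}$ for all
$i\le j$.

\smallskip

\noindent Whatever the projection $p_j$ is, we have
\begin{equation}\label{auto}
\varphi_j(a^*a)=2^j\|\lambda(a)p_j\|_2^2\le2^j\|a\|_2^2 .
\end{equation}

Start with $p_0:=I$ and $a_0:=1$, and suppose that stage $j$ has been completed. A maximal
Abelian subalgebra of $p_jL(G)p_j$, with the trace $2^j\tau$, is isomorphic to
$L^\infty[0,1]$ with Lebesgue measure. The Rademacher functions thus provide Hermitian
elements $\rho_1,\rho_2,\ldots$ with $\rho_l^2=p_j$ and $\tau(\rho_l)=0$, which are pairwise
orthogonal for $\tau$. By Bessel's inequality, $\tau(\rho_l\lambda(g))\to0$ for every $g$.

We let $p_{j+1}:=(p_j+\rho_l)/2$, with $l$ to be chosen. This is a projection of trace
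$2^{-j-1}$, and the corresponding $\varphi_{j+1}$ tends pointwise to $\varphi_j$ as
$l\to\infty$. By (\ref{auto}), property (1) holds for $\varphi_{j+1}$ at every $r$ with
$\psi(r)>2^{j+1}$. Only finitely many values of $r$ remain. Hence, for $l$ large,
$\varphi_{j+1}$ satisfies (1) for all $r$ and (2) for all $i\le j$. Fix such an $l$, and choose
$a_{j+1}\in\mathbb CG$ with $\|\lambda(a_{j+1})-p_{j+1}\|_2<2^{-j-1}$. Then
$\|a_{j+1}\|_2\le2^{1-(j+1)/2}$ and
$$\varphi_{j+1}\big((1-a_{j+1})^*(1-a_{j+1})\big)
=2^{j+1}\big\|\big(p_{j+1}-\lambda(a_{j+1})\big)p_{j+1}\big\|_2^2<2^{-j-1}.$$
This completes the induction.

Let $\varphi$ be the pointwise limit of a subsequence of $(\varphi_j)$. It is positive definite
and $\varphi(1)=1$. Let $\pi$ be the associated representation, with cyclic unit vector $\xi$.
Properties (1) and (2) give
$$M_\xi(r)\le\psi(r),\qquad\|a_i\|_2\to0,\qquad\pi(a_i)\xi\to\xi .$$
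Let $U$ be a bounded operator intertwining $\pi$ with $\lambda$, and put $\zeta:=U\xi$. Then
$\lambda(a_i)\zeta\to\zeta$ in $\ell^2(G)$. On the other hand,
$\|\lambda(a_i)\zeta\|_\infty\le\|a_i\|_2\|\zeta\|_2\to0$. Thus $\zeta=0$, and $U=0$ because
$\xi$ is cyclic. Hence $\pi$ is singular.
\end{proof}

We can now complete the proof of Theorem B. Assume that $G$ is not virtually nilpotent. Put
$\psi(r):=2$ for $r\le2$, and
$$\psi(r):=\frac{2v_k}{v_{k-1}}\qquad\mbox{for }\ 2^{k+1}<r\le2^{k+2},\quad k\ge0 .$$
By (\ref{bgt}), this function tends to infinity. The singular representation $\pi$ and the vector
$\xi$ given by Proposition \ref{riesz} satisfy hypothesis (b) of Lemma \ref{paths}. Therefore,
every sequence of finite-rank operators $A_n$ converging strongly to $I$ satisfies
$$1\le C\,\liminf_{n\to\infty}\sum_{s\in S}|\partial_sA_n|_G .$$
If $\Phi$ satisfies (iii), this gives $k_\Phi(\pi)>0$. \hfill$\square$

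\section{On approximation by representations of finite quotients}

We now prove Theorem C. We use the normed ideal version of Voiculescu's noncommutative
Weyl--von Neumann theorem \cite{V79}, in the form stated in \cite[\S6]{Vsurvey}.

\begin{thm}[Voiculescu]\label{wvn}
Let $\mathcal A$ be a unital $C^*$-algebra generated by $x_1,\ldots,x_m$, and let $\pi_1,\pi_2$ be
faithful unital representations of $\mathcal A$ on separable Hilbert spaces whose images contain
no nonzero compact operator. Assume that $k_\Phi(\pi_i(x_1),\ldots,\pi_i(x_m))=0$ for $i=1,2$.
Then for every $\varepsilon>0$ there is a unitary $U$ such that the operators
$U\pi_1(x_j)U^*-\pi_2(x_j)$ belong to the normed ideal of $\Phi$ and have $\Phi$-norm less
than $\varepsilon$.
\end{thm}

Let $G$ have polynomial growth of degree $d\ge1$. It is amenable, so $C^*(G)$ is identified with
a weakly dense subalgebra of $L(G)$, on which $\tau$ is faithful.

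We first check that the image of a faithful representation of $C^*(G)$ contains no nonzero compact
operator. Otherwise, functional calculus would provide a nonzero projection $p\in C^*(G)$ whose
image has finite rank. Then $pC^*(G)p$ would be finite dimensional, and so would its weak closure
$pL(G)p$. This contradicts the absence of minimal projections in $L(G)$.

Being finitely generated and virtually nilpotent, $G$ is residually finite. Choose a decreasing
sequence of finite-index normal subgroups $G_j$ with trivial intersection, and let $\pi_0$ be the
direct sum of the representations on $\ell^2(G/G_j)$. The vector states of the identity cosets
converge to $\tau$ on $G$, hence on $C^*(G)$. Thus $\pi_0(x)=0$ implies $\tau(x^*x)=0$, and
$\pi_0$ is faithful. As it is block diagonal with finite-dimensional blocks, $k_\Phi(\pi_0)=0$
for every $\Phi$.

Now let $\pi$ be faithful on $C^*(G)$. If $\pi$ is singular, then $k_d^-(\pi)=0$ by Theorem A, and
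Theorem \ref{wvn} yields (ii) with $\pi':=U\pi_0U^*$. Clearly, (ii) implies (iii). If (iii)
holds, then $k_d^-(\pi)=0$ by (K3), so $\pi$ is singular by Theorem A.

Finally, if no multiple of $\Phi$ dominates $|\cdot|_d^-$, then (\ref{comparable}) and Theorem B
give $k_\Phi(\pi)=0$. Theorem \ref{wvn} applies once more, and the proof of Theorem C is
complete. \hfill$\square$

\end{document}
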